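\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newcommand{\tmr}{\operatorname{tmr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}

\title{On the smallest inversion number of a join}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inversion number $\inv(D)$ of an oriented graph is the least number of steps needed to make it acyclic, where a step reverses all arcs inside some vertex set. Behague and Cromwell recently showed that the inversion number of a dijoin can be as small as $\frac12+o(1)$ times the sum of the inversion numbers of its two factors.

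We treat joins with any number of factors. If the factors have inversion numbers $k_1,\dots,k_m$ with sum $k$, then the join has inversion number at least $\max\{k_1,\dots,k_m,k/2\}$, and this is attained up to $O(\sqrt{mk\log k})$. For two factors with inversion numbers $\ell\le r$, we raise the lower bound from $r+O(1)$ to $r+(\frac18-o(1))\log_2^2\ell$. To do so we prove that every $n$-vertex tournament has inversion number at most $n-(\frac18-o(1))\log_2^2n$, improving the bound $n-\log_2(n+1)$. Finally, we disprove the conjecture of Wang, Yang and Lu that $\inv(D_1\to D_2)=\inv(D_2\to D_1)$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

To \emph{invert} a set $X$ of vertices in an oriented graph $D$ is to reverse every arc inside $X$. The \emph{inversion number} $\inv(D)$ is the least number of inversions that make $D$ acyclic. Its maximum over oriented graphs on $n$ vertices, written $\inv(n)$, was first studied by Belkhechine, Bouaziz, Boudabbous and Pouzet \cite{Belk}. The \emph{join} $[D_1,\dots,D_m]$ consists of disjoint copies of $D_1,\dots,D_m$ together with all arcs from $D_i$ to $D_j$ for $i<j$. For $m=2$ it is the \emph{dijoin} $D_1\to D_2$.

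Bang-Jensen, da Silva and Havet \cite{Bang} conjectured that $\inv(D_1\to D_2)=\inv(D_1)+\inv(D_2)$. The first counterexamples, in \cite{Alon} and \cite{Aubian}, save one inversion. Behague and Cromwell \cite{BC} then found, for large $n$, tournaments $D_1,D_2$ on $n$ vertices with $\inv(D_i)\ge n-O(\sqrt{n\log n})$ and $\inv(D_1\to D_2)\le n+1$. Williams \cite{Will} gives a similar construction with $n$ in place of $n+1$. So a dijoin can save almost half of the inversions. In the other direction, the trivial bound $\inv(D_1\to D_2)\ge\max_i\inv(D_i)$ has been improved only by additive constants, by Behague, Johnston, Morrison and Ogden \cite{BJMO} and by Behague and Gaudart-Wifling \cite{BGW}.

We study the general form of this problem. For positive integers $k_1,\dots,k_m$, put
\[
f(k_1,\dots,k_m)=\min\big\{\inv([D_1,\dots,D_m]) : \inv(D_i)=k_i\text{ for all }i\big\},
\]
the minimum being over oriented graphs. All of our upper bounds on $f$ are witnessed by tournaments. Since two factors can cost little more than one, it is natural to guess that the same holds for $m$ factors. Our first theorem shows that it does not, and determines $f$ asymptotically for every fixed $m$.

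\begin{thm}\label{T1}
Let $m\ge2$, let $k=k_1+\dots+k_m$ and let $h=\max\{k_1,\dots,k_m,k/2\}$. Then
\[
h\le f(k_1,\dots,k_m)\le h+O\big(\sqrt{mk\log k}\big),
\]
with an absolute implied constant. In particular, all oriented graphs satisfy
\[
\inv([D_1,\dots,D_m])\ge\tfrac12\big(\inv(D_1)+\dots+\inv(D_m)\big),
\]
and the constant $\frac12$ is best possible for each $m\ge2$.
\end{thm}

For dijoins we can say more about the error term. It tends to infinity with the smaller inversion number, and it is governed by $n-\inv(n)$. Logarithms are to base $2$.

\begin{thm}\label{T2}
For $2\le\ell\le r$, with error terms depending only on $\ell$,
\[
\tfrac18\log^2\ell-O(\log\ell)\le f(\ell,r)-r\le(1+o(1))\sqrt{2\ell\log\ell}.
\]
Moreover $f(\ell,r)-r\ge\ell-\inv(\ell)-2$, and if $\ell$ is sufficiently large and $r\ge3\ell$, then $f(\ell,r)-r\le3\ell-\inv(3\ell)+4$.
\end{thm}

The upper bound in the display comes from padding the construction of \cite{BC} with triangles. The new content of Theorem~\ref{T2} is the lower bound and the two-sided comparison with $n-\inv(n)$. Alon, Powierski, Savery, Scott and Wilmer \cite{Alon} and Aubian et al.\ \cite{Aubian} proved that $n-O(\sqrt{n\log n})\le\inv(n)\le n-\log(n+1)$. To obtain $\log^2\ell$ in Theorem~\ref{T2}, we improve their upper bound.

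\begin{thm}\label{T3}
We have $\inv(n)\le n-\frac18\log^2n+O(\log n)$.
\end{thm}

Wang, Yang and Lu \cite[Conjecture 1.11]{Wang} conjectured that $\inv(D_1\to D_2)=\inv(D_2\to D_1)$ always holds. Behague and Cromwell \cite{BC} doubted this, and observed that the two sides differ by at most $2$. We show that a difference of $2$ occurs.

\begin{thm}\label{T4}
For every sufficiently large odd $n$ there are tournaments $D_1,D_2$ on $n$ vertices with $\inv(D_1\to D_2)=n$ and $\inv(D_2\to D_1)=n+2$.
\end{thm}

Section~\ref{sec:prelim} recalls the matrix form of the problem, translates it into the language of self-dual codes, and collects some counting estimates. The theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:conc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Vectors and matrices are over $\F$. We write $\one$ for an all-ones vector and $J$ for an all-ones matrix. To reverse a tournament \emph{according to} a symmetric matrix $M$ is to reverse the arcs $uv$ with $M_{uv}=1$. A \emph{blow-up} of a tournament is obtained by substituting a transitive tournament, possibly empty, for each vertex. A \emph{triangle} is a directed $3$-cycle.

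\subsection{Tournament Minimum Rank}
A symmetric matrix $M$ is \emph{decycling} for a tournament $D$ if reversing $D$ according to $M$ gives a transitive tournament. Such a matrix is specified by the resulting linear order $<$ and an arbitrary diagonal. Following \cite{BJMO}, let $\tmr(D)$ be the least rank of a decycling matrix.

\begin{lemma}[{\cite[Corollary 3.2]{BJMO}}]\label{lem:tmr}
Every tournament satisfies $\tmr(D)\le\inv(D)\le\tmr(D)+1$. If $\inv(D)=\tmr(D)+1$, then $\tmr(D)$ is even and every decycling matrix of minimum rank has zero diagonal.
\end{lemma}

Consequently, a decycling matrix of rank at most $k$ shows that $\inv(D)\le k$, provided that $k$ is odd or the matrix has a nonzero diagonal entry.

Let $\tmr(n)$ be the maximum of $\tmr(D)$ over $n$-vertex tournaments, and put
\[
g(n)=n-\tmr(n),\qquad\text{so that}\qquad g(n)-1\le n-\inv(n)\le g(n).
\]
We use the following elementary facts freely (see \cite{Alon,BJMO}).

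\begin{obs}\label{obs}\leavevmode
\begin{enumerate}
\item Both $\inv$ and $\tmr$ are monotone under taking subtournaments, subadditive under dijoins, and unchanged by reversing all arcs. Neither increases under blow-ups. Deleting a vertex lowers $\inv$ by at most $2$.
\item An oriented graph extends to a tournament with the same inversion number. A join extends in this way to a join of tournaments, so lower bounds need only be proved for tournaments.
\item If $D'$ is $D$ reversed according to $B$, then $M\mapsto M+B$ is a bijection between their decycling matrices. In particular $\tmr(D)\le\tmr(D')+\rank B$.
\item Inverting a vertex together with its in-neighbours makes it a source. Hence $\inv(n)\le n-1$ and $g(n)\le g(n+1)\le g(n)+1$. Also $g(1)=1$ and $g(2)=2$.
\end{enumerate}
\end{obs}

\subsection{Self-dual Codes}
A subspace $C\subseteq\F^P$ is a \emph{self-dual code} if $C=C^\perp$. It then has dimension $|P|/2$, contains $\one$, and has only words of even weight. For a perfect matching $\mu$ of $P$, let $L(\mu)$ be the self-dual code of words that are constant on each edge of $\mu$. We call $C$ \emph{transversal} to $\mu$ if $C\cap L(\mu)=\{0,\one\}$.

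\begin{defn}
Let $D$ be a tournament on a set $V$ of size $n\ge1$. Its \emph{points} form the set $P=\{\alpha,\omega\}\cup\{v^-,v^+:v\in V\}$, and its \emph{frame} is the matching $W=\{\alpha\omega\}\cup\{v^-v^+:v\in V\}$. For $x\in\F^V$ define $c_x\in\F^P$ by
\[
c_x(\alpha)=0,\qquad c_x(v^-)=\sum_{u\to v}x_u,\qquad c_x(v^+)=c_x(v^-)+x_v,\qquad c_x(\omega)=\sum_{u}x_u.
\]
Let $C(D)$ be the span of $\one$ and the words $c_x$. A \emph{tour} is a perfect matching $\mu$ of $P$ such that $\mu\cup W$ is a Hamilton cycle.
\end{defn}

A tour, followed from $\alpha$ to $\omega$, crosses the vertices in some order $<$. We associate with it the decycling matrix $M$ with this order, where $M_{vv}=0$ if $v$ is entered at $v^-$ and $M_{vv}=1$ if $v$ is entered at $v^+$. This is a bijection between tours and decycling matrices.

The next lemma is in the spirit of the circuit--nullity formula of Cohn and Lempel \cite{CL} (see also \cite{Traldi}), of Bouchet's isotropic systems \cite{Bouchet}, and of their use for sorting by reversals \cite{Brijder}.

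\begin{lemma}\label{lem:dict}\leavevmode
\begin{enumerate}
\item The code $C(D)$ is self-dual and transversal to $W$. Conversely, every self-dual code transversal to $W$ equals $C(D)$ for exactly one tournament $D$ and one choice of which end of each $v$ is named $v^-$.
\item If the tour $\mu$ corresponds to $M$, then $Mx=0$ if and only if $c_x\in L(\mu)$. Hence $\rank M=n+1-\dim(C(D)\cap L(\mu))$.
\item Let $D=[D_1,\dots,D_m]$, where $D_i$ has special points $\alpha_i,\omega_i$, and take $\alpha=\alpha_1$, $\omega=\omega_m$. Let $\hat\mu$ be the tour $\mu$ together with the edges $\omega_i\alpha_{i+1}$ for $i<m$. Then
\[
\rank M=n+1-\dim\Big(\big(C(D_1)\oplus\dots\oplus C(D_m)\big)\cap L(\hat\mu)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $c_u$ for $c_x$ when $x$ is the unit vector at $u$. This word has even weight. For $u\ne v$ we have
\begin{equation}\label{eq:orth}
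c_u\cdot c_v=1+c_u(v^-)+c_v(u^-),
\end{equation}
which vanishes because $D$ is a tournament. So $C(D)$ is self-orthogonal of dimension $n+1$, and it is clearly transversal to $W$.

Conversely, let $C$ be self-dual and transversal to $W$. Consider the map
\[
c\mapsto\big(c(\alpha),(c(v^-)+c(v^+))_{v\in V}\big).
\]
A word of $C$ in its kernel has even weight, so vanishes at $\omega$, lies in $L(W)$, and is zero. The map is therefore a bijection from $C$ to $\F\times\F^V$. Let $c_u$ be the word sent to $0$ and the unit vector at $u$, and name the ends of $u$ so that $c_u(u^-)=0$. Then $c_u(\omega)=1$ by parity, and \eqref{eq:orth} holds. Thus declaring $u\to v$ when $c_u(v^-)=1$ defines a tournament $D$ with $C=C(D)$. Both choices were forced.

(2) Let $p_v$ be the point at which $v$ is entered. For $u\ne v$, the entry $M_{uv}$ is $1$ when exactly one of $u\to v$ and $u<v$ holds. Therefore
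\[
(Mx)_v=c_x(p_v)+\sum_{u<v}x_u.
\]
The word $c_x$ starts at $0$, changes by $x_v$ across $v$, and equals $\sum_u x_u$ at $\omega$. So it is constant on the edges of $\mu$ exactly when the right-hand side vanishes for all $v$.

(3) By the definition of $c_x$, the code $C(D)$ is obtained from $\bigoplus_iC(D_i)$ by keeping the words that agree at $\omega_i$ and $\alpha_{i+1}$ for all $i<m$, and then deleting these points. The deletion is injective. Now apply (2).
\end{proof}

\subsection{Counting Arguments}
We quote two classical counts.

\begin{lemma}\label{lem:counts}\leavevmode
\begin{enumerate}
\item \textup{(MacWilliams \cite{MacW}.)} The proportion of $n\times n$ symmetric matrices that are invertible is $\prod_{i\le n,\ i\text{ odd}}(1-2^{-i})$, which is at least $1/3$.
\item \textup{(MacWilliams, Sloane and Thompson \cite{MST}.)} Let $N$ be even. A self-orthogonal subspace of $\F^N$ of dimension $d$ containing $\one$ lies in exactly $\prod_{i=1}^{N/2-d}(2^i+1)$ self-dual codes.
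\end{enumerate}
\end{lemma}

By (2), if $\one,c_1,\dots,c_a$ are linearly independent, then a uniformly random self-dual code $C\subseteq\F^N$ satisfies
\begin{equation}\label{eq:contain}
\mathbb P(c_1,\dots,c_a\in C)\le2^{-a(N/2-a)}.
\end{equation}

Call a random tournament on a fixed vertex set \emph{nearly uniform} if each outcome is at most three times as likely as under the uniform distribution. The next lemma extends to joins the first moment argument of \cite{Alon,Aubian}.

\begin{lemma}\label{lem:random}
Let $D$ be the join of $p$ independent nearly uniform tournaments, with $n$ vertices in total. For every integer $t\ge0$,
\[
\mathbb P(\tmr(D)\le n-t)\le n!\,2^n\,48^p\,2^{-t^2/(2p)}.
\]
\end{lemma}

\begin{proof}
At the cost of a factor $3^p$, assume the factors are uniform. At the cost of a factor $n!\,2^n$, fix the order and choose the diagonal uniformly. The decycling matrix then has fixed off-diagonal blocks and $p$ independent, uniformly random symmetric diagonal blocks. Reveal these one at a time.

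Suppose that a step passes from $A$ to $\left(\begin{smallmatrix}A&Q\\Q^\top&B\end{smallmatrix}\right)$. On $Y=\{y:Qy\in\im A\}$ choose a linear map $z$ with $Az(y)=Qy$. If $(x,y)$ lies in the kernel of the larger matrix, then $y\in Y$, and multiplying $Q^\top x+By=0$ by $y'\in Y$ shows that $y$ lies in the radical of the form
\[
\beta(y',y)=y'^\top By+z(y')^\top Az(y)
\]
on $Y$. If also $y=0$, then $x\in\ker A$. So the corank grows by at most $\corank\beta$.

Given the earlier steps, $\beta$ is a uniformly random symmetric form. Put $d=\dim Y$. There are at most $4\cdot2^{s(d-s)}$ subspaces of dimension $s$, and each lies in the radical with probability $2^{-sd+\binom s2}$. Hence $\mathbb P(\corank\beta\ge s)\le4\cdot2^{-s(s+1)/2}$. The final corank is thus at least $t$ with probability at most
\[
\sum_{s_1+\dots+s_p=t}\ \prod_{j=1}^p4\cdot2^{-s_j(s_j+1)/2}\le4^p\,2^{-t^2/(2p)}\Big(\sum_{s\ge0}2^{-s/2}\Big)^p\le16^p\,2^{-t^2/(2p)}.\qedhere
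\]
\end{proof}

\section{Proof of Main Results}\label{sec:main}

We begin with an outline. By Lemma~\ref{lem:dict}, we are looking for tours on whose edges many codewords are constant. In these terms, the construction of \cite{BC} uses one code with two different frames, and matches each point with its own copy. We restate it in this way in Section~\ref{sec:dual}, and prove a lower bound for dijoins in Section~\ref{sec:dijoin}.

For Theorem~\ref{T1}, the upper bound cuts the factors into pieces that cancel in pairs, and the lower bound comes from self-orthogonality. For Theorem~\ref{T3}, we gain about $\frac12\log n$ in corank while leaving a quarter of the vertices free, and then repeat. For Theorem~\ref{T4}, we show that two copies of a random code can be matched efficiently only by a matching close to the identity, and that reversing the dijoin forbids three edges of the identity.

\subsection{Dual pairs}\label{sec:dual}
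Let $P=\{0,1,\dots,2n+1\}$ and consider the two frames
\begin{align*}
W_1&=\{\{0,1\},\{2,3\},\dots,\{2n,2n+1\}\},&\alpha_1&=1,&\omega_1&=0,\\
W_2&=\{\{1,2\},\{3,4\},\dots,\{2n+1,0\}\},&\alpha_2&=0,&\omega_2&=2n+1.
\end{align*}
Each is a tour for the other. Call a self-dual code $C\subseteq\F^P$ \emph{good} if it is transversal to both. By Lemma~\ref{lem:dict}(1), a good code defines $n$-vertex tournaments $D_1$ and $D_2$, one for each frame, with $C(D_1)=C(D_2)=C$. We call $(D_1,D_2)$ a \emph{dual pair}. When forming a dijoin we put $D_i$ on its own copy $P^{(i)}$ of $P$, and call $p^{(1)}p^{(2)}$ the \emph{identity edge} at $p$.

Part (1) of the next proposition is \cite[Proposition 3.1]{BC} in this language.

\begin{prop}\label{prop:dual}\leavevmode
\begin{enumerate}
\item Every dual pair satisfies $\tmr(D_1\to D_2)\le n$.
\item At least $1/9$ of all self-dual codes on $P$ are good. For a uniformly random good code, each of $D_1$ and $D_2$ is nearly uniform.
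\item Every $n$-vertex tournament is isomorphic to the second member of a dual pair, and every dual pair satisfies $\tmr(D_1)\ge\tmr(D_2)/2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The identity edge at $0$ is $\omega_1\alpha_2$. The other identity edges form a tour, which visits $1^{(1)},1^{(2)},2^{(2)},2^{(1)},3^{(1)},\dots,(2n+1)^{(2)}$. The words $(c,c)$ with $c\in C$ are constant on all identity edges. By Lemma~\ref{lem:dict}(3), the rank is at most $2n+1-(n+1)=n$.

(2) There are $\prod_{i=1}^n(2^i+1)<3\cdot2^{n(n+1)/2}$ self-dual codes. By Lemma~\ref{lem:dict}(1), exactly $2^{n(n+1)/2}$ are transversal to $W_1$. For a uniformly random one of these, $D_1$ is uniform and the matrix of the tour $W_2$ is a uniformly random symmetric matrix. The code is good precisely when this matrix is invertible, which has probability at least $1/3$. The same argument applies with the frames exchanged.

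(3) Given a tournament, fix an order and choose the diagonal entries in turn so that every leading principal minor of the decycling matrix is $1$. The code is transversal to the resulting tour. Number the points along this tour from $\alpha$ to $\omega$. The tour becomes $W_1$ and the frame becomes $W_2$, as required.

Now let $\delta=\tmr(D_1)$ and take a tour $\mu$ for $W_1$ with $\dim(C\cap L(\mu))=n+1-\delta$. Suppose that $\mu\cup W_2$ has $q$ cycles, where a common edge counts as a cycle. Then $L(W_2)\cap L(\mu)$ has dimension $q$ and meets $C\cap L(\mu)$ in $\{0,\one\}$. Both are subspaces of $L(\mu)$, so $q-1\le\delta$. Replacing edges $ab$ and $a'b'$ of $\mu$ on different cycles by $aa'$ and $bb'$ merges these cycles, and lowers $\dim(C\cap L(\mu))$ by at most one. After $q-1$ such steps we have a tour for $W_2$, so $\tmr(D_2)\le\delta+q-1\le2\delta$.
\end{proof}

\subsection{A lower bound for dijoins}\label{sec:dijoin}
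Behague and Gaudart-Wifling \cite{BGW} used a Schur complement to gain $2$ in the following bound. They noted that for larger blocks the Schur complement need not be decycling. We repair it, at a cost of $\tmr(a)$ for a block of size $a$.

\begin{prop}\label{prop:lower}
For all tournaments $D_1,D_2$, both $\tmr(D_1\to D_2)$ and $\tmr(D_2\to D_1)$ are at least $\tmr(D_2)+g(\tmr(D_1))$.
\end{prop}

\begin{proof}
By reversing all arcs, it suffices to treat $D_1\to D_2$. Let $M$ be a decycling matrix for it, with order $<$. The block of $M$ on $D_1$ has some rank $a\ge\tmr(D_1)$. Being symmetric, this block has an invertible principal submatrix $A$ on a set $S$ of $a$ vertices. Let $Q$ be the $S\times V(D_2)$ block of $M$ and let $B$ be the block on $D_2$. Then $B'=B+Q^\top A^{-1}Q$ has rank at most $\rank M-a$.

We have $Q_{uv}=1$ exactly when $v<u$. So $S$ cuts $V(D_2)$ into intervals $I_0<\dots<I_a$, possibly empty, such that the columns of $Q$ are equal within each interval and zero on $I_a$. Hence $Q^\top A^{-1}Q$ is constant on each $I_i\times I_j$ and vanishes on the rows in $I_a$.

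Reversing $D_2$ according to $B'$ therefore gives the dijoin from a blow-up of an $a$-vertex tournament to a transitive tournament. It follows that $\tmr(D_2)\le\rank B'+\tmr(a)\le\rank M-g(a)$. Since $g$ is nondecreasing, the result follows.
\end{proof}

As in \cite{BC}, we use triangles to reach prescribed inversion numbers.

\begin{lemma}\label{lem:pad}
Let $D$ be a tournament with $\inv(D)\le k$. Joining some number $j\le k-\tmr(D)$ of triangles to the left of $D$ gives inversion number exactly $k$. The same holds on the right.
\end{lemma}

\begin{proof}
Each triangle raises $\inv$ by at most $1$. By Proposition~\ref{prop:lower}, it raises $\tmr$ by at least $g(1)=1$.
\end{proof}

\subsection{Joins with many factors}

\begin{proof}[Proof of Theorem~\ref{T1}, lower bound]
By Observation~\ref{obs}, it suffices to show that $\rank M\ge\frac12\sum_i\inv(D_i)$ for every decycling matrix $M$ of a join of nonempty tournaments $D_1,\dots,D_m$. Let $D_i$ have $n_i$ vertices and point set $P_i$, put $n=\sum_in_i$, and let $M_i$ be the block of $M$ on $D_i$.

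A \emph{run} is a maximal interval of the order of $M$ that lies in one factor. Let $D_i$ have $s_i$ runs and put $s=\sum_is_i$. Let $X_i\subseteq\F^{V(D_i)}$ consist of the vectors with sum zero on each run, so $\dim X_i=n_i-s_i$. Put $u_i=\dim M_iX_i$. The theorem follows from the two inequalities
\begin{equation}\label{eq:two}
\inv(D_i)\le2u_i+s_i-1,\qquad\rank M\ge\frac12\sum_{i=1}^m(2u_i+s_i-1).
\end{equation}

For the first, suppose that $u_i=0$. Then the columns of $M_i$ are equal within each run, so $D_i$ is a blow-up of a tournament on $s_i$ vertices, and $\inv(D_i)\le s_i-1$. Suppose instead that $u_i\ge1$. Both $M_i$ and $M_i+J$ are decycling for $D_i$. They agree on $X_i$, so both have rank at most $u_i+s_i$. One of them has a nonzero diagonal entry, so Lemma~\ref{lem:tmr} gives $\inv(D_i)\le u_i+s_i\le2u_i+s_i-1$.

For the second, let $\mu$ be the tour of $M$ and put $K=\big(\bigoplus_iC(D_i)\big)\cap L(\hat\mu)$. The edges of $\hat\mu$ are of three kinds:
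\begin{itemize}
\item \emph{inner} edges, between consecutive vertices of a run;
\item the two \emph{end} edges, at $\alpha$ and $\omega$;
\item $s+m-2$ \emph{links}, namely the $s-1$ edges between runs and the $m-1$ edges $\omega_i\alpha_{i+1}$.
\end{itemize}
Every link joins two different sets $P_i$. Let $K_0$ consist of the words of $K$ that vanish on the end edges, so $\dim K\le\dim K_0+2$. Let $\pi$ be the map on $K_0$ that records the value on each link.

Take a word in $\ker\pi$. Its part in $P_i$ is constant on the inner edges and zero elsewhere. It is therefore constant on the edges of the tour of $M_i$, and by Lemma~\ref{lem:dict}(2) it equals $c_x$ for some $x\in\ker M_i$. It vanishes at both ends of each run, so $x\in X_i$. Hence
\[
\dim\ker\pi\le\sum_i(n_i-s_i-u_i).
\]

Next let $y,y'\in\im\pi$. The code $C(D_i)$ is self-orthogonal, and each inner edge contributes twice to a scalar product. So $\sum_ey_ey'_e=0$, where the sum is over the links meeting $P_i$. Let $E_i$ be the set of links joining $P_i$ to some $P_j$ with $j>i$, and let $Y_i$ be the subspace of $\im\pi$ that vanishes on $E_1,\dots,E_{i-1}$. Restriction of $Y_i$ to $E_i$ has kernel $Y_{i+1}$ and self-orthogonal image. Thus $\dim Y_i-\dim Y_{i+1}\le|E_i|/2$, and summing gives $\dim\im\pi\le(s+m-2)/2$.

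Altogether $\dim K\le n+1-\sum_iu_i-(s-m)/2$. By Lemma~\ref{lem:dict}(3), this is the second inequality in \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}, upper bound]
Put $h'=\lceil h\rceil$. Colour $\{1,\dots,k\}$ so that colours $1,\dots,m$ occupy consecutive intervals of lengths $k_1,\dots,k_m$. Pair $x$ with $x+h'$ for $1\le x\le k-h'$. These pairs are disjoint because $h'\ge k/2$, and each has two different colours because $h'\ge\max_ik_i$. Group the pairs according to their two colours. Both colours are nondecreasing in $x$, so there are at most $2m$ groups.

For each group, independently, take the dual pair of a uniformly random good code, with as many vertices in each member as the group has pairs. Give one member to each of the two colours. Let $H_i$ be the join of the $p_i$ tournaments given to colour $i$, and let $n_i\le k_i$ be its number of vertices. Then $\sum_ip_i\le4m$ and $\sum_in_i=2(k-h')$.

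The factors of $H_i$ are independent and nearly uniform. Put
\[
t_i=\Big\lceil\sqrt{2p_i(n_i+1)\log(96k)}\,\Big\rceil.
\]
Since $n_i!\,2^{n_i}48^{p_i}\le(96k)^{n_i}$, Lemma~\ref{lem:random} shows that $\tmr(H_i)<n_i-t_i$ has probability at most $1/(96k)<1/m$. (If $p_i=0$, then $H_i$ is empty and there is nothing to prove.) Fix an outcome with $\tmr(H_i)\ge n_i-t_i$ for all $i$. As $\inv(H_i)\le n_i\le k_i$, Lemma~\ref{lem:pad} gives a tournament $D_i$ with $\inv(D_i)=k_i$, formed by joining at most $k_i-n_i+t_i$ triangles to $H_i$.

Now $[D_1,\dots,D_m]$ is a join of at most $5m$ pieces: the members of the dual pairs, and $m$ blocks of triangles. Permuting the pieces amounts to reversing according to a matrix that is constant on each pair of pieces, and so has rank at most $5m$. Permute them so that each dual pair is consecutive and in its proper order. By Proposition~\ref{prop:dual}(1) and subadditivity,
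\[
\tmr([D_1,\dots,D_m])\le5m+(k-h')+\sum_i(k_i-n_i+t_i)=h'+5m+\sum_it_i.
\]
The Cauchy--Schwarz inequality and $m\le k$ give $5m+\sum_it_i=O(\sqrt{mk\log k})$. Lemma~\ref{lem:tmr} finishes the proof.
\end{proof}

\subsection{The maximum inversion number}
The argument in \cite{Aubian} gains one each time the number of free vertices is halved. The next lemma gains a logarithmic amount while leaving a constant fraction free.

\begin{lemma}\label{lem:euler}
Let $d\ge1$ and let $D$ be a tournament on $S\sqcup R$, where $|S|\ge2|R|+4^{d+1}$. There are a decycling matrix $A$ for $D[S]$ with $\corank A\le2^d$, and a $d$-dimensional space $K$ of vectors supported on $S$, with the following property. If $M$ is a decycling matrix for $D$ that has block $A$ on $S$ and whose order puts $S$ before $R$, then $K\subseteq\ker M$.
\end{lemma}

\begin{proof}
Let $U$ consist of the words of $C(D)$ that vanish at $\alpha$, at $\omega$ and at all points of vertices in $R$. Then $\dim U\ge|S|-|R|-1$, and every word in $U$ is $c_x$ for some $x$ supported on $S$.

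Given $c_1,\dots,c_d\in U$, label each point $p$ by $(c_1(p),\dots,c_d(p))$. Let $\Gamma$ be the multigraph on $\F^d$, with loops allowed, in which each $v\in S$ is an edge joining the labels of $v^-$ and $v^+$. We first find linearly independent $c_1,\dots,c_d$ for which $\Gamma$ has a closed Euler trail starting at $0$.

We choose the words in turn. The words $c_1,\dots,c_{i-1}$ divide the $2|S|$ points of $S$ into at most $2^{i-1}$ classes, according to their values. We require $c_i$ to have even weight on each class, which imposes at most $2^{i-1}$ linear conditions. By induction all classes have even size, so all degrees in $\Gamma$ will be even. It remains to arrange independence, and that every edge lies in the component of $0$.

Let $B\subseteq S$ be maximal such that the $2|B|$ functionals $c\mapsto c(v^\pm)$, for $v\in B$, are linearly independent on $U$. Put $b=2^d(2^d-1)$.

\emph{Case 1: $|B|\ge b$.} Shrink $B$ to size $b$. Assign a nonzero $z_v\in\F^d$ to each $v\in B$, using each value $2^d$ times. The words allowed for $c_i$ restrict to a subspace of codimension at most $2^{i-1}$ on the points of $B$. Such a subspace projects onto all but at most $2^{i-1}$ of the coordinates. So we may choose $c_i$ with $c_i(v^-)=0$ and $c_i(v^+)=(z_v)_i$ for all but at most $2^{i-1}$ vertices $v\in B$.

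There are at most $2^d-1$ exceptional vertices in total. Hence $\Gamma$ has an edge from $0$ to every nonzero $z\in\F^d$. So $\Gamma$ is connected and the $c_i$ are independent.

\emph{Case 2: $|B|<b$.} Let $U'$ consist of the words of $U$ that vanish on the points of $B$, so $\dim U'\ge|S|-|R|-1-2|B|$. By maximality, for each $v\in S$ one of the functionals $c(v^-)$, $c(v^+)$ and $c(v^-)+c(v^+)$ vanishes on $U'$. Let $Z$ be the set of $v\in S$ for which the last one does. Every $c_x\in U'$ has $x$ supported on $S\setminus Z$, so $|Z|\le|S|-\dim U'$.

Let $U''$ consist of the words of $U'$ that vanish at $v^-$ for all $v\in Z$. Then
\[
\dim U''\ge2\dim U'-|S|\ge4^{d+1}-2-4(b-1)\ge2^d+d.
\]
We can therefore choose independent $c_1,\dots,c_d\in U''$ satisfying the parity conditions. Every $v\in S$ has a point at which all of $U''$ vanishes, so every edge of $\Gamma$ meets $0$.

In either case we have a closed Euler trail from $0$. It orders $S$ and chooses an entry point for each vertex, so it defines a decycling matrix $A$ for $D[S]$. Each $c_i$ is constant on the edges of any tour that follows this trail and then visits $R$. By Lemma~\ref{lem:dict}(2), the vectors corresponding to $c_1,\dots,c_d$ span a space $K$ as required.

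Finally, choose the trail so that $\rank A$ is as large as possible. Suppose that it is at the same vertex of $\Gamma$ at two different times, and let $w\in\F^S$ be the indicator vector of the edges traversed in between. Traversing that part backwards (Kotzig's transformation \cite{Kotzig}) gives another trail, with matrix $A+ww^\top$. If some $x\in\ker A$ had $w\cdot x=1$, then $\ker(A+ww^\top)$ would equal $\ker A\cap w^\perp$, contradicting maximality. So for $x\in\ker A$, the partial sums of $x$ along the trail depend only on the current vertex of $\Gamma$. These at most $2^d$ values determine $x$ linearly, whence $\corank A\le2^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We claim that, for $d\ge1$,
\begin{equation}\label{eq:rec}
g(n)\ge d+g(n')\qquad\text{whenever}\qquad n\ge3(n'+2^d)+4^{d+1}.
\end{equation}
Given an $n$-vertex tournament $D$, apply Lemma~\ref{lem:euler} with $|R|=n'+2^d$. The decycling matrices in that lemma have the form $M=\left(\begin{smallmatrix}A&Q\\Q^\top&B\end{smallmatrix}\right)$, where $A$ and $Q$ are fixed and $B$ is any decycling matrix for $D[R]$.

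If the column of $Q$ at some $v\in R$ is not in $\im A$, move $v$ from $R$ to the end of $S$, with diagonal entry $0$. This raises $\rank A$ by $2$, and so lowers $\corank A$ by $1$. We still have $K\subseteq\ker A$, since we have only restricted the choice of $M$. After at most $2^d$ such moves we have $|R|\ge n'$, $\corank A\ge d$, and $Q=AZ$ for some matrix $Z$.

Now $M$ is congruent to $A\oplus(B+Z^\top AZ)$. By Observation~\ref{obs}(3), the second summand ranges over all decycling matrices of some tournament on $R$. So we can choose $B$ to give it corank at least $g(n')$. This proves \eqref{eq:rec}.

For $j\ge4$, take $n=4^j$, $n'=4^{j-1}$ and $d=j-3$ in \eqref{eq:rec}. We get $g(4^j)\ge g(4^{j-1})+j-3$, and so $g(4^j)\ge(j-2)(j-3)/2$. Taking $j=\lfloor\frac12\log n\rfloor$ and using monotonicity gives $g(n)\ge\frac18\log^2n-O(\log n)$. Since $\inv(n)\le n-g(n)+1$, the theorem follows.
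\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If $D_1$ and $D_2$ are tournaments with inversion numbers at least $\ell$ and $r$, then Lemma~\ref{lem:tmr} and Proposition~\ref{prop:lower} give
\[
\inv(D_1\to D_2)\ge r-1+g(\ell-1)\ge r-2+g(\ell)\ge r+\ell-\inv(\ell)-2.
\]
With Observation~\ref{obs}(2) and Theorem~\ref{T3}, this proves both lower bounds.

For the upper bounds, we claim that a dual pair $(H_1,H_2)$ on $n$ vertices with $\inv(H_1)\ge\ell$ yields
\begin{equation}\label{eq:trim}
f(\ell,r)\le n+3+\max\{2,\,r-\tmr(H_2)\}.
\end{equation}
Indeed, delete vertices from $H_1$ until its inversion number is first at most $\ell$. It then has $\inv\ge\ell-1$ and $\tmr\ge\ell-2$, so by Lemma~\ref{lem:pad} at most two triangles on the left bring its inversion number to $\ell$. If $\inv(H_2)>r$, treat $H_2$ in the same way on the right. Otherwise add at most $r-\tmr(H_2)$ triangles on its right. Since $\inv(H_1\to H_2)\le n+1$, we obtain \eqref{eq:trim}.

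Let $t=\lceil\sqrt{2n\log n+2n+14}\,\rceil$, with $n$ least such that $n-t\ge\ell$. Then $n-\ell=(1+o(1))\sqrt{2\ell\log\ell}$. By Proposition~\ref{prop:dual}(2) and Lemma~\ref{lem:random} with $p=1$, each member of a random dual pair has $\tmr<\ell$ with probability less than $1/2$. So some dual pair has $\tmr(H_1),\tmr(H_2)\ge\ell$, and \eqref{eq:trim} gives $f(\ell,r)\le r+(n-\ell)+5$.

Finally let $n=3\ell\le r$. For large $\ell$ we have $\tmr(n)\ge2\ell$, again by Lemma~\ref{lem:random}. Proposition~\ref{prop:dual}(3) gives a dual pair with $\tmr(H_2)=\tmr(n)$ and $\tmr(H_1)\ge\ell$. Here $r-\tmr(H_2)\ge g(n)\ge2$, so \eqref{eq:trim} gives
\[
f(\ell,r)\le r+g(3\ell)+3\le r+3\ell-\inv(3\ell)+4.\qedhere
\]
\end{proof}

\subsection{Reversing the order of the factors}
Let $|P|=N=2n+2$ and let $\nu$ be a perfect matching of $P^{(1)}\sqcup P^{(2)}$. Write $F(\nu)$ for the set of $p\in P$ whose identity edge is not in $\nu$. When the two copies of $P$ are identified, the non-identity edges of $\nu$ form a loopless $2$-regular multigraph $G(\nu)$ on $F(\nu)$. For a self-dual code $C\subseteq\F^P$, put $K(\nu)=(C\oplus C)\cap L(\nu)$.

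\begin{lemma}\label{lem:rigid}
With probability $1-o(1)$, a uniformly random self-dual code $C\subseteq\F^P$ has the following properties.
\begin{enumerate}
\item Every nonzero word has weight greater than $N/20$.
\item Every perfect matching $\nu$ with $\dim K(\nu)\ge N/2-1$ has $|F(\nu)|\le N/20$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $2^{0.29N}$ words have weight at most $N/20$, so (1) follows from \eqref{eq:contain} with $a=1$. Since $C=C^\perp$, property (1) implies that $C$ projects onto every set of at most $N/20$ coordinates.

Put $w=\lfloor N/60\rfloor$ and $j=\lfloor w/4\rfloor$, and fix $\nu$ with $|F(\nu)|>N/20$. Call a sequence $(c_1,c_1'),\dots,(c_j,c_j')$ in $L(\nu)$ \emph{free} if $\one,c_1,c_1',\dots,c_j,c_j'$ are linearly independent. As $\dim L(\nu)=N$, the bound \eqref{eq:contain} shows that the expected number of free sequences in $K(\nu)$ is at most
\[
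2^{jN}\cdot2^{-2j(N/2-2j)}=2^{4j^2}.
\]

Suppose that (1) holds and $\dim K(\nu)\ge N/2-1$. Consider the three maps on $K(\nu)$ that send $(c,c')$ to $c$, to $c'$ and to $c+c'$. We claim that each has kernel of dimension at most $N/2-w$.

On the kernel of the second map, each edge of $\nu$ that meets $P^{(1)}$ imposes a condition $c(p)=0$ or $c(p)=c(q)$. There are at least $N/2$ such edges, and the conditions involve disjoint sets of points. Any $w$ of them involve at most $N/20$ points, so they are independent on $C$. The first map is symmetric to the second. On the kernel of the third map, $c=c'$ is constant on the edges of $G(\nu)$. This multigraph has a matching of size at least $|F(\nu)|/3\ge w$, and $w$ of its edges again give independent conditions. This proves the claim.

Now build a free sequence in $K(\nu)$ one pair at a time. At each step, the span of $\one$ and the earlier words has at most $2^{2j-1}$ elements. A pair is forbidden only if one of $c$, $c'$ and $c+c'$ lies in this span. For large $N$ this forbids at most $3\cdot2^{2j-1}2^{N/2-w}\le2^{N/2-2}$ pairs, leaving at least $2^{N/2-2}$. So $K(\nu)$ contains at least $2^{j(N/2-2)}$ free sequences.

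By Markov's inequality, the probability that (1) holds and $\dim K(\nu)\ge N/2-1$ is at most $2^{4j^2-j(N/2-2)}=2^{-\Omega(N^2)}$. A union bound over the at most $(2N)^N$ matchings completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By Proposition~\ref{prop:dual}(2), for large $n$ some good code $C$ has both properties in Lemma~\ref{lem:rigid}. Let $(D_1,D_2)$ be its dual pair. Since $n$ is odd, Proposition~\ref{prop:dual}(1) and Lemma~\ref{lem:tmr} give $\inv(D_1\to D_2)\le n$.

Suppose that $D_2\to D_1$ has a decycling matrix of rank at most $n+1$. Let $\mu$ be its tour and let $\nu=\mu\cup\{\omega_2\alpha_1\}$. By Lemma~\ref{lem:dict}(3), $\dim K(\nu)\ge n=N/2-1$, and so $|F(\nu)|\le N/20$.

If $(c,c')\in K(\nu)$, then $c+c'$ is a word of $C$ supported on $F(\nu)$, so $c=c'$. Thus $K(\nu)$ is isomorphic to the space of words of $C$ that are constant on each component of $G(\nu)$. As $C$ projects onto the coordinates in $F(\nu)$,
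\begin{equation}\label{eq:comp}
\dim K(\nu)=n+1-\sum_Z(|Z|-1),
\end{equation}
where the sum is over the components of $G(\nu)$. Each component has at least two points.

The edge $\omega_2\alpha_1$ puts the points $2n+1$ and $1$ in the same component. The identity edge at $0$ is $\alpha_2\omega_1$. It belongs to the frame of $D_2\to D_1$, so it is not in the tour, and $0\in F(\nu)$. Whether or not $0$ lies in the same component as $1$, the sum in \eqref{eq:comp} is at least $2$. Hence $\dim K(\nu)\le n-1$, a contradiction.

Therefore $\inv(D_2\to D_1)\ge n+2$. On the other hand, as noted in \cite{BC}, inverting $V(D_1)$ and $V(D_2)$ turns $D_2\to D_1$ into the reverse of $D_1\to D_2$. So $\inv(D_2\to D_1)\le\inv(D_1\to D_2)+2$, and both of our bounds are equalities.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

Theorem~\ref{T1} settles the leading term of $f$ for each fixed number of factors. We have not determined the order of the second term, which for dijoins lies between $\log^2\ell$ and $\sqrt{\ell\log\ell}$. We expect the upper bound to be the truth.

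\begin{conj}\label{conj}
Uniformly for $2\le\ell\le r$ with $\ell$ large, $f(\ell,r)=r+\Theta(\sqrt{\ell\log\ell})$.
\end{conj}

By Theorem~\ref{T2}, this conjecture is equivalent to the statement that $n-\inv(n)=\Theta(\sqrt{n\log n})$. Further progress on dijoins in this range is thus the same as progress on the extremal problem of \cite{Belk}. A similar gap, between a random construction and an exponentially weaker general bound, occurs for the vertex-minor Ramsey numbers of Ascoli, Frederickson, Frederickson, McFarland and Post \cite{Ascoli}.

Like those of \cite{BC,Will}, our examples are random. It would be interesting to find an explicit pair with $\inv(D_1\to D_2)\ne\inv(D_2\to D_1)$, and to know how small such a pair can be.

\end{document}
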